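\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Hk}{\mathcal H}
\newcommand{\Fk}{\mathcal F}
\newcommand{\Rk}{\mathcal R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pref}{\operatorname{Pref}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Critical gauges for multiplicative fractals]{Critical Hausdorff gauges
for fractals invariant under the multiplicative integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kenyon, Peres and Solomyak computed the Hausdorff dimension $s$ of
multiplicative subshifts. We find the next term. Whenever the Hausdorff and
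Minkowski dimensions differ, there are an explicit integer $r\ge1$ and an explicit
$c_*>0$ such that the Hausdorff measure in the gauge
$\phi(m^{-n})=m^{-sn}\exp(-cn/(\log n)^{2r})$ is not $\sigma$-finite for $c\le c_*$
and vanishes for $c>c_*$. Every $r$ occurs. For $r=1$, finer gauges are decided by
the oscillation of a second order differential equation. For primitive
multiplicative shifts of finite type with unequal row sums, no gauge at all gives a
positive $\sigma$-finite measure. The results extend to semigroups with several
generators and to Bedford--McMullen carpets.
\end{abstract}

\maketitle

\section{Introduction}

A mixing shift of finite type in $\Sigma_m=\{0,\dots,m-1\}^\N$ has positive and
finite Hausdorff measure in its dimension. (Two sequences are at distance $m^{-n}$ if
their longest common prefix has length $n$.) This paper describes what replaces this
fact when the constraints link $x_k$ to $x_{qk}$ instead of $x_{k+1}$. For an integer
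$q\ge2$ and a nonempty closed set $\Om\subset\Sigma_m$, Kenyon, Peres and Solomyak
\cite{KPS} introduced the \textbf{multiplicative subshift}
\[
X_\Om=\bigl\{x\in\Sigma_m:\ (x_{iq^l})_{l\ge0}\in\Om\ \text{ whenever } q\nmid i\bigr\}.
\]
Their main theorem computes $s=\dim_H X_\Om$ and shows that it is smaller than the
Minkowski dimension unless the tree of prefixes of $\Om$ is spherically symmetric.
The dimension formula was later extended to semigroups generated by several primes
\cite{PSSS}, to sponges \cite{Br} and to affine constraints \cite{BHLL}.

Finer information is carried by the Hausdorff measures $\Hk^\phi$. Here a
\textbf{gauge} $\phi$ is a continuous nondecreasing function on $[0,\infty)$ which
vanishes exactly at $0$. Given a function $g$, let $\phi_g$ be a gauge with
\begin{equation}\label{gauge}
\phi_g(m^{-n})=m^{-sn}\exp\bigl(-n\,g(\log n)\bigr)\quad\text{for large } n.
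\end{equation}
All logarithms are natural.

The closest earlier work is by Peres and Solomyak \cite{PS}. It concerns the
multiplicative golden mean shift
$X_G=\{x\in\Sigma_2: x_kx_{2k}=0\text{ for all }k\}$ of Fan, Liao and Ma \cite{FLM}.
They proved that $\Hk^{\phi_g}$ is not $\sigma$-finite on $X_G$ for $g(t)=c/t^2$ with
$c$ sufficiently small, and is zero for $g(t)=t^{-\theta}$ with $\theta<2$. This
leaves open whether the measure vanishes for any $g(t)=c/t^2$. They expected similar
results for other multiplicative shifts of finite type. They also asked for a soft
argument excluding positive finite measure, as is known for self-affine carpets
\cite{LG,Pe}. For $X_G$, our results give the following.

\begin{prop}\label{gold}
Let $p\in(0,1)$ satisfy $p^3=(1-p)^2$, and put
\[
c_G=(\log2)^2(\log p)^2\,\frac{p(1-p)}{(3-p)^3}=0.002595\ldots
\]
For $g(t)=c/t^2$, the measure $\Hk^{\phi_g}$ on $X_G$ is not $\sigma$-finite if
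$c\le c_G$ and is zero if $c>c_G$. No gauge gives $X_G$ a positive $\sigma$-finite
measure.
\end{prop}

More generally, let $A$ be a primitive $m\times m$ matrix of zeros and ones, and let
$X_A=\{x\in\Sigma_m: A(x_k,x_{qk})=1\text{ for all }k\}$. By
\cite[Lemma 1.2, Theorem 1.3]{KPS}, the system $t_i^q=\sum_jA(i,j)t_j$ has a unique
solution with all $t_i>1$, and $s=\frac{q-1}q\log_m\sum_it_i$. Define a probability
row vector $\mathbf p$, a stochastic matrix $\Pi$ and column vectors
$\mathbf y,\mathbf v$ by
\[
p_i=\frac{t_i}{\sum_jt_j},\quad \Pi(i,j)=\frac{A(i,j)t_j}{t_i^q},\quad
\mathbf y=\Bigl(\mathrm{Id}-\frac\Pi q\Bigr)^{-1}(\log t_i)_i,\quad
v_i=\Var_{\Pi(i,\cdot)}(\mathbf y),
\]
and set
\begin{equation}\label{cA}
c_A=\frac{(q-1)(\log q)^2}{2q}
\Bigl(\Var_{\mathbf p}(\mathbf y)+\mathbf p\,(q\,\mathrm{Id}-\Pi)^{-1}\mathbf v\Bigr).
\end{equation}
Call $g\in C^1[1,\infty)$ \textbf{regular} if $t^2g(t)$ lies between two positive
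constants and $t^3g'(t)$ is bounded. A linear second order equation is
\textbf{oscillatory} if its solutions have arbitrarily large zeros.

\begin{theorem}\label{sft}
Suppose that $A$ is primitive and its row sums are not all equal. Then $c_A>0$, and:

{\rm(i)} For regular $g$, we have $\Hk^{\phi_g}(X_A)=0$ if and only if the equation
$y''+\frac{g(t)}{4c_A}\,y=0$ is oscillatory. For $g(t)=c/t^2$ this means $c>c_A$.

{\rm(ii)} For every gauge $\phi$, the measure $\Hk^\phi$ on $X_A$ is either zero or
not $\sigma$-finite.
\end{theorem}

For instance, $g(t)=c_At^{-2}\bigl(1+\gamma(\log t)^{-2}\bigr)$ (for large $t$) gives
measure zero exactly when $\gamma>1$. Indeed, the substitution
$y=\sqrt t\,z(\log t)$ leads to Euler's equation $z''(\xi)+\gamma z(\xi)/(4\xi^2)=0$.

\subsection{Hausdorff measure and oscillation}
We will find the critical gauge for every closed $\Om$ whose tree is not spherically
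symmetric. In this generality the exponent $2$ in $c/t^2$ can be replaced by any
positive even integer.

The set $X_\Om$ is a product of copies of $\Om$, and its dimension is attained by
placing the same optimal measure on each copy \cite{KPS}. Following Peres \cite{Pe}
and Peres and Solomyak \cite{PS}, we perturb the measure on the $i$-th copy by a
slowly decaying amount $\eps(\log i)$. We identify the best direction of perturbation.
In the setting of Theorem~\ref{sft}, the entropy gained per symbol at scale $n=e^t$
is then $2c_A(-\eps'(t)-\eps(t)^2/2)$, up to a small error. The main new ingredient
is a weighted entropy inequality which shows that no measure on $X_\Om$ does better.
The two estimates correspond to the two classical tests for oscillation
(see \cite[Chapter XI]{Ha}):

\medskip
\begin{center}
\begin{tabular}{|c|c|}\hline
\textbf{differential equation}&\textbf{multiplicative subshift}\\ \hline\hline
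solution of the Riccati inequality&perturbed product measure\\ \hline
test function in the quadratic form&weighted average over scales\\ \hline
Hardy's constant $1/4$&critical constant $c_A$\\ \hline
\end{tabular}
\end{center}
\medskip

The analogy with the carpets of Bedford \cite{Be} and McMullen \cite{Mc} was pointed
out in \cite{KPS}. Our setting contains these carpets, so we also sharpen the theorem
of Peres \cite{Pe}, whose bounds have the same form as those of \cite{PS}. Recently
Qiu and Wang \cite{QW} proved non-$\sigma$-finiteness in the dimension for sponges
which have a dimension gap and are coded by subshifts with weak specification. Their
gauges are $\rho^s\exp(-c|\log\rho|^\beta)$ with $\beta<1$. We do not treat that
larger class of sponges.

\section{General result. Second variation}

Fix real numbers $1=\ell_1<\ell_2<\cdots$ and a set $I\subset\N$, and write
$a_k=\log\ell_k$. Assume that for some $\delta,J>0$ and all $z,\theta\ge0$,
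\begin{equation}\label{hyp}
\#\{i\in I:i\le z\}=\delta z+O(1),\qquad
\kappa(\theta):=\#\{k:a_k\le\theta\}=O\bigl((1+\theta)^J\bigr).
\end{equation}
Let $\Om\subset\Sigma_m$ be nonempty and closed, and let $X=\Om^I$, with points
$(\om^{(i)})_{i\in I}$. A \textbf{cylinder of level} $z$ is a nonempty subset of $X$
obtained by prescribing the symbols $\om^{(i)}_k$ with $i\ell_k\le z$. Fix $b>1$. Two
points are at distance $b^{-n}$ if $n$ is the largest integer such that they share a
cylinder of level $n$. There are three cases of interest.

\begin{itemize}
\item For $\ell_k=q^{k-1}$, $I=\{i:q\nmid i\}$ and $b=m$ we get $X_\Om$, with
$\delta=1-1/q$.
\item If $(\ell_k)$ lists the semigroup $S$ generated by finitely many primes, $I$
consists of the integers coprime to them, and $b=m$, we get the sets $X^{(S)}_\Om$ of
\cite{PSSS}. These include, for $n_1<\dots<n_d$ and $d\ge2$,
\begin{equation}\label{prodset}
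X_{n_1,\dots,n_d}=\{x\in\Sigma_m:\ x_{kn_1}\cdots x_{kn_d}=0\text{ for all }k\},
\end{equation}
where $S$ is generated by the primes dividing $n_1\cdots n_d$.
\item For $I=\N$ and $\ell_k=q^{k-1}$ with real $q>1$ we get self-affine carpets, see
Example~\ref{carpet}.
\end{itemize}

Let $\Pref_k$ be the set of prefixes of length $k$ of elements of $\Om$. For a prefix
$u$, write $[u]\subset\Om$ for its cylinder and $\Om_u=\{\om:u\om\in\Om\}$ for its
follower set. The tree of prefixes is \textbf{spherically symmetric} if the number of
children of $u$ depends only on $|u|$. The next lemma is the logarithmic form of the
systems of equations in \cite{KPS,PSSS}.

\begin{lemma}\label{V}
There is a unique function $V$ on prefixes such that
$0\le V(u)\le(\log m)\sum_{j>|u|}\ell_j^{-1}$ and
\begin{equation}\label{Veq}
e^{\ell_kV(u)}=\sum_{j:\,uj\in\Pref_k}e^{\ell_kV(uj)},\qquad u\in\Pref_{k-1},\ k\ge1.
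\end{equation}
\end{lemma}

Write $\om_1^k=\om_1\dots\om_k$ and put
\[
h=V(\varnothing),\qquad s=\frac{\delta h}{\log b},\qquad
\iota_k(\om)=\ell_k\bigl(V(\om_1^{k-1})-V(\om_1^k)\bigr)\ge0.
\]
By \eqref{Veq}, the formula $\mu[\om_1^k]=\exp(-\iota_1(\om)-\dots-\iota_k(\om))$
defines a probability measure of full support on $\Om$. It is the optimal measure of
\cite{KPS,PSSS}, and $s$ is the dimension found there. We define $\phi_g$ by
\eqref{gauge} with $b$ in place of $m$.

The finer structure of $X$ is governed by the continuous functions
\[
G_j(\om)=\sum_{k\ge1}\frac{a_k^{\,j}\,\iota_k(\om)}{\ell_k},\qquad j=0,1,2,\dots
\]
(Convergence here and in \eqref{cstar} is checked at the start of
Section~\ref{sec-prop}.) The series for $G_0$ telescopes, so $G_0\equiv h$.

\begin{lemma}\label{order}
All the $G_j$ are constant if and only if the tree of prefixes is spherically
symmetric.
\end{lemma}

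Suppose that the tree is not spherically symmetric; in particular $h>0$. Define the
\textbf{order} $r\ge1$ as the least $j$ for which $G_j$ is not constant. Let $\Fk_k$
be the $\sigma$-algebra generated by $\om_1^k$, let $E_k$ be the conditional
expectation given $\Fk_k$ under $\mu$, and let $\Delta_k=E_k-E_{k-1}$. Writing
$\nu(f)=\int f\,d\nu$, set
\begin{equation}\label{cstar}
\sigma^2=\sum_{k\ge1}\ell_k\,\mu\bigl((\Delta_kG_r)^2\bigr),\qquad
c_*=\frac{\delta\sigma^2}2\binom{2r-1}r^2 .
\end{equation}

\begin{theorem}\label{main}
Suppose that the tree of prefixes of $\Om$ is not spherically symmetric. Then
$0<c_*<\infty$, and:

{\rm(i)} For $g(t)=c\,t^{-2r}$, the measure $\Hk^{\phi_g}$ on $X$ is not
$\sigma$-finite if $c\le c_*$ and is zero if $c>c_*$. In particular, $\dim_HX=s$ and
$\Hk^s$ is not $\sigma$-finite on $X$.

{\rm(ii)} Let $r=1$ and let $g$ be regular. If the equation
\begin{equation}\label{ode}
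y''+\frac{g(t)}{4c_*}\,y=0
\end{equation}
is oscillatory, then $\Hk^{\phi_g}(X)=0$. Otherwise $\Hk^{\phi_g}$ is not
$\sigma$-finite on $X$.
\end{theorem}

Our second theorem needs no regularity of the gauge. Call a probability measure $\nu$
on $\Om$ \textbf{balanced} if $\nu[u]=\nu[v]$ whenever $|u|=|v|$ and $\Om_u=\Om_v$.

\begin{theorem}\label{nogauge}
Suppose that one of the following holds:

{\rm(a)} there is at most one balanced measure, and $\mu$ is not balanced;

{\rm(b)} $X$ is one of the sets \eqref{prodset}.

\noindent Then for every gauge $\phi$, the measure $\Hk^\phi$ on $X$ is either zero or
not $\sigma$-finite.
\end{theorem}

Both theorems pass to the corresponding subsets of $[0,1]$, and to carpets in the
plane. Under the coding map, the image of a cylinder of level $n$ is covered by
boundedly many sets of diameter at most $b^{-n}$. The preimage of a set of diameter
at most $b^{-n}$ is covered by boundedly many cylinders of level $n+1$. So for any
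gauge, images and preimages increase $\Hk^\phi$ by at most a constant factor.

\subsection{Scheme of the proof. Two entropy estimates}
For a probability measure $P$ on $X$, let $H(P,z)$ be the entropy of the partition
into cylinders of level $z$. Up to errors which are negligible for us, positivity of
$\Hk^\phi(X)$ amounts to the existence of $P$ with $H(P,n)\ge-\log\phi(b^{-n})$ for
all large $n$; see Lemma~\ref{entropy}. Theorem~\ref{main} will therefore follow from
the next two propositions. Both assume that the tree is not spherically symmetric.

\begin{prop}\label{lower}
Let $\eps\in C^{r+1}[0,\infty)$ satisfy $\eps^{(j)}(t)=O(t^{-r-j})$ as $t\to\infty$,
for $0\le j\le r+1$. Then there is a product measure $P$ on $X=\Om^I$ such that
\[
e^{-t}H(P,e^t)=\delta h+\delta\sigma^2
\Bigl(\frac{(-1)^r}{r!}\eps^{(r)}(t)-\frac{\eps(t)^2}2\Bigr)+O(t^{-2r-1}).
\]
\end{prop}

A \textbf{$K$-weight} is a positive integrable function $\lambda\in C^r[1,\infty)$
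such that $\lambda^{(r)}$ is locally Lipschitz and
$|\lambda^{(j)}(t)|\le K\lambda(t)t^{-j}$ almost everywhere, for $1\le j\le r+1$.

\begin{prop}\label{upper}
For each $K$ there is $C_K$ such that, for every probability measure $P$ on $X$ and
every $K$-weight $\lambda$,
\[
\int_1^\infty\bigl(e^{-t}H(P,e^t)-\delta h\bigr)\lambda\,dt\le
\frac{\delta\sigma^2}{2(r!)^2}\int_1^\infty\frac{(\lambda^{(r)})^2}\lambda\,dt
+C_K\int_1^\infty\frac{\lambda\,dt}{t^{2r+1}}.
\]
\end{prop}

Averaging over scales with equal weights gives the upper bound for the dimension in
\cite{KPS}, where the method is traced to \cite{Mc}. Proposition~\ref{upper} is a
second order version of that argument.

\section{Examples}

\begin{example}[shifts of finite type]
We deduce Theorem~\ref{sft}. Here $\Om$ is the usual shift of finite type given by
$A$, and $V(u)=q^{1-k}\log t_{u_k}$ for $|u|=k\ge1$. Thus $\mu$ is the Markov measure
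with parameters $(\mathbf p,\Pi)$. In general, summation by parts gives
\begin{equation}\label{G1}
G_1(\om)=\sum_{k\ge1}(a_{k+1}-a_k)V(\om_1^k).
\end{equation}
So $G_1=(\log q)\sum_kq^{1-k}\log t_{\om_k}$. If this function is constant, comparing
$\om$ with its shift shows that all $t_i$ are equal, and then so are the row sums.
Hence $r=1$. By the Markov property,
\[
\Delta_kG_1=(\log q)\,q^{1-k}\bigl(y_{\om_k}-E_{k-1}y_{\om_k}\bigr).
\]
The last bracket has mean square $\Var_{\mathbf p}(\mathbf y)$ for $k=1$ and
$\mathbf p\,\Pi^{k-2}\mathbf v$ for $k\ge2$. Summing in \eqref{cstar}, we get
$c_*=c_A$, and part (i) follows from Theorem~\ref{main}.

A balanced measure has the form $\nu[u]=z_k(u_k)$ for $|u|=k$, where the vectors
$z_k\ge0$ satisfy $z_k=Az_{k+1}$. By the Perron--Frobenius theorem, the cones
$A^n[0,\infty)^m$ shrink to the ray through the positive eigenvector. Hence $z_1$ is
the normalized eigenvector and $z_k=\Lambda^{1-k}z_1$, where $\Lambda$ is the
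eigenvalue. So $\nu$ is unique. If $\nu=\mu$, then $z_1=\mathbf p$, and comparing
transition probabilities gives $t_i^{q-1}=\Lambda$ for all $i$, which we have
excluded. Now Theorem~\ref{nogauge} gives part (ii).
\end{example}

\begin{example}[golden mean]
For $X_G$ we have $t_0=p^{-1}$, $t_1=p^{-1/2}$, $\mathbf p=(p,1-p)$, and $\Pi$ has rows
$(p,1-p)$ and $(1,0)$. Solving for $\mathbf y$ gives $y_0-y_1=-(\log p)/(3-p)$. Then
\[
\Var_{\mathbf p}(\mathbf y)=v_0=\frac{p(1-p)(\log p)^2}{(3-p)^2},\qquad v_1=0,\qquad
\mathbf p\,(2\,\mathrm{Id}-\Pi)^{-1}\mathbf v=\frac{1+p}{3-p}\,v_0 .
\]
Substituting in \eqref{cA} proves Proposition~\ref{gold}.
\end{example}

\begin{example}[several generators and $\beta$-shifts]
Suppose that $\Om_u\subset\Om_{0^{|u|}}$ for every prefix $u$. Then
$V(u)\le V(0^{|u|})$; see the proof of Lemma~\ref{V}. If $G_1$ is constant,
\eqref{G1} forces equality for every $u$, and then the tree is spherically symmetric
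by \eqref{Veq}. So every such $\Om$ without spherical symmetry has order $1$. This
covers the $\beta$-shifts with $\beta\notin\N$ and all the sets \eqref{prodset}, whose
trees are not spherically symmetric \cite{PSSS}. In particular, both of our theorems
apply in full to $\{x\in\Sigma_2: x_kx_{2k}x_{3k}=0\text{ for all }k\}$, the set which
closes \cite{KPS}.
\end{example}

\begin{example}[every order occurs]
Let $\ell_k=q^{k-1}$ with an integer $q\ge2$, and let $r\ge1$. Choose integers
$e_l(0),e_l(1)\ge0$ with $e_l(1)-e_l(0)=(-q)^l\binom rl$ for $1\le l\le r$. For large
$m$, let $\Om$ consist of the sequences with
\[
\om_1\in\{0,1\},\qquad 0\le\om_{l+1}<2^{e_l(\om_1)}\ \ (1\le l\le r),\qquad
\om_k=0\ \ (k>r+1).
\]
Then $\iota_{l+1}=e_l(\om_1)\log2$. For $j\ge1$, the function $G_j$ depends only on
$\om_1$, and its two values differ by
$(\log2)(\log q)^j\sum_{l=0}^r(-1)^l\binom rl l^j$. The sum vanishes for $j<r$ and
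equals $(-1)^rr!$ for $j=r$. So the order is $r$.
\end{example}

\begin{example}[self-affine carpets]\label{carpet}
Let $2\le b<m$ be integers and let $D\subset\{0,\dots,b-1\}\times\{0,\dots,m-1\}$. The
carpet consists of the points $(\sum_id_ib^{-i},\sum_ie_im^{-i})$ with
$(d_i,e_i)\in D$. Suppose that the nonzero numbers $N_d=\#\{e:(d,e)\in D\}$ are not
all equal. Take
\[
q=\frac{\log m}{\log b},\qquad \ell_k=q^{k-1},\qquad I=\N,\qquad
\Om=\{de000\ldots:(d,e)\in D\}.
\]
The cylinders of level $n$ are McMullen's approximate squares. We have
$\iota_2=\log N_{\om_1}$ and $\iota_k=0$ for $k>2$, and $\mu[d]$ is proportional to
$N_d^{1/q}$. Therefore $r=1$ and
\[
c_*=\frac{(\log q)^2}{2q^2}\Var_\mu(\log N_{\om_1}).
\]
A balanced measure must be uniform on $D$, and $\mu$ is not. So
Theorem~\ref{nogauge} applies as well.
\end{example}

\section{Proof of Propositions \ref{lower} and \ref{upper}}\label{sec-prop}

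We write $B_k$ for a bound of the form $C(1+a_k)^C$, where $C$ does not depend on $k$
but may change at each occurrence. By \eqref{hyp}, $k\le B_k$. Grouping the indices
$j$ by the integer part of $a_j-\theta$, we also get
\begin{equation}\label{tail}
\sum_{j:\,a_j\ge\theta}\frac{B_j}{\ell_j}\le C(1+\theta)^Ce^{-\theta},
\qquad\text{hence}\qquad\sum_{j\ge k}\frac{B_j}{\ell_j}\le\frac{B_k}{\ell_k}.
\end{equation}
Thus $0\le\iota_k\le B_k$ by Lemma~\ref{V}, and the series for each $G_j$ converges
uniformly.

Say that $F$ has \textbf{size} $\eta$ if $F=\sum_kF_k$, where $F_k$ is
$\Fk_k$-measurable and $|F_k|\le\eta B_k/\ell_k$. Since $\Delta_kF_j=0$ for $j<k$,
\eqref{tail} then gives
\begin{equation}\label{size}
|\Delta_kF|\le\eta B_k/\ell_k,\qquad F=\mu(F)+\sum_k\Delta_kF\quad\text{uniformly on }\Om.
\end{equation}
The function $G_r$ has size $1$ and is not constant. Putting $f_k=\ell_k\Delta_kG_r$,
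we obtain
\[
|f_k|\le B_k,\qquad E_{k-1}f_k=0,\qquad
\sigma^2=\sum_k\frac{\mu(f_k^2)}{\ell_k}=\sum_k\mu(f_kG_r)\in(0,\infty).
\]

For a probability measure $\nu$ on $\Om$, let $H_k(\nu)$ be the entropy of $\om_1^k$,
and let
\[
D_k(\nu)=\int\Bigl(\iota_k(\om)+\log\frac{\nu[\om_1^k]}{\nu[\om_1^{k-1}]}\Bigr)d\nu(\om)
\]
be the conditional relative entropy of the $k$-th symbol with respect to $\mu$. Then
$H_k(\nu)-H_{k-1}(\nu)=\nu(\iota_k)-D_k(\nu)$ and $0\le D_k(\nu)\le B_k$. If $P$ has
marginals $\nu_i$, $i\in I$, subadditivity of entropy gives
\begin{equation}\label{subadd}
H(P,z)\le\sum_{i\le z}H_{\kappa(\log(z/i))}(\nu_i)
=\sum_{(i,k):\,i\ell_k\le z}\bigl(\nu_i(\iota_k)-D_k(\nu_i)\bigr),
\end{equation}
with equality for product measures. Here and below $i$ runs over $I$.

\begin{proof}[Proof of Proposition~\ref{lower}]
For a real number $\eta$ with $|\eta|\le1+\sup|\eps|$, let
\[
z_k=\eta f_k-\log E_{k-1}e^{\eta f_k},
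\]
and let $\nu^\eta$ be the measure whose density with respect to $\mu$ on $\Fk_k$ is
$e^{z_1+\dots+z_k}$. The $\eta$-derivatives of $\log E_{k-1}e^{\eta f_k}$ are
cumulants of a variable bounded by $B_k$. Hence $z_1+\dots+z_k$ has derivatives of
any fixed order bounded by $B_k$. It follows that for $\Fk_k$-measurable $\varphi$ and
fixed $j$,
\begin{equation}\label{der}
|\partial_\eta^j\nu^\eta(\varphi)|\le B_k\sup|\varphi|,\qquad
\partial_\eta\nu^\eta(\varphi)\big|_{\eta=0}=\sum_{l\le k}\mu(\varphi f_l).
\end{equation}
In particular, $\Gamma(\eta):=\nu^\eta(G_r)$ is smooth, and
$\Gamma'(0)=\sum_l\mu(f_lG_r)=\sigma^2$. Further,
$z_k=\eta f_k-\frac12\eta^2E_{k-1}f_k^2+O(B_k|\eta|^3)$, while
$\nu^\eta(f_k)=\eta\,\mu(f_k^2)+O(B_k\eta^2)$ by \eqref{der}. Therefore
\begin{equation}\label{Dk}
D_k(\nu^\eta)=\nu^\eta(z_k)=\tfrac12\eta^2\mu(f_k^2)+O(B_k|\eta|^3).
\end{equation}

Let $P=\prod_i\nu^{\eps(\log i)}$, and put $\psi_k(\tau)=\nu^{\eps(\tau)}(\iota_k)$ and
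$\chi_k(\tau)=D_k(\nu^{\eps(\tau)})$. These functions and their first derivatives are
bounded by $B_k$. In \eqref{subadd}, sum over $i$ by parts using \eqref{hyp}, and
substitute $\log i=t-\theta$. This gives
\begin{equation}\label{integral}
e^{-t}H(P,e^t)=\delta\sum_{k:\,a_k\le t}\int_{a_k}^t
(\psi_k-\chi_k)(t-\theta)\,e^{-\theta}d\theta+O(t^Ce^{-t}).
\end{equation}
By \eqref{der} and the chain rule, $\psi_k^{(r+1)}(\tau)=O(B_k\tau^{-2r-1})$. Using
also \eqref{Dk} and $3r\ge2r+1$, we find for $0\le\theta\le t/2$ that
\begin{equation}\label{taylor}
(\psi_k-\chi_k)(t-\theta)=\sum_{j=0}^r\frac{(-\theta)^j}{j!}\psi_k^{(j)}(t)
-\frac{\eps(t)^2}2\mu(f_k^2)+O\Bigl(\frac{B_k(1+\theta)^{r+1}}{t^{2r+1}}\Bigr).
\end{equation}
The sum $\sum_{k:\,a_k\le\theta}B_k$ grows polynomially in $\theta$. So the range
$\theta>t/2$ contributes $O(e^{-t/3})$, both for the integrand in \eqref{integral} and
for the main terms in \eqref{taylor}. We may therefore insert these main terms in
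\eqref{integral} and integrate over $[a_k,\infty)$ for all $k$, with total error
$O(t^{-2r-1})$.

We have $\int_{a_k}^\infty\theta^je^{-\theta}d\theta=\pi_j(a_k)/\ell_k$, where $\pi_j$
is a monic polynomial of degree $j$. The terms containing $\eps(t)^2$ add up to
$-\sigma^2\eps(t)^2/2$. The coefficient of $(-1)^j/j!$ is
\[
\sum_k\frac{\pi_j(a_k)}{\ell_k}\psi_k^{(j)}(t)
=\frac{d^j}{dt^j}\,\nu^{\eps(t)}\Bigl(\sum_k\frac{\pi_j(a_k)\iota_k}{\ell_k}\Bigr).
\]
Since $G_0,\dots,G_{r-1}$ are constant, this equals $h$ for $j=0$ and vanishes for
$0<j<r$. For $j=r$ it equals
$(\Gamma\circ\eps)^{(r)}(t)=\sigma^2\eps^{(r)}(t)+O(t^{-3r})$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
Constants may now depend on $K$, but not otherwise on $\lambda$, and not on $P$. For
$\tau\ge1$ put
\[
W_k=W_k(\tau)=\int_{a_k}^\infty\frac{\lambda(\tau+\theta)}{\lambda(\tau)}e^{-\theta}d\theta,
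\qquad\beta=\beta(\tau)=\frac{\lambda^{(r)}(\tau)}{r!\,\lambda(\tau)}=O(\tau^{-r}).
\]
We first prove an estimate for one copy of $\Om$: uniformly over probability measures
$\nu$,
\begin{equation}\label{local}
\sum_kW_k\bigl(\nu(\iota_k)-\mu(\iota_k)-D_k(\nu)\bigr)
\le\tfrac12\sigma^2\beta^2+C\tau^{-2r-1}.
\end{equation}

The bound on $\lambda'$ gives
$(1+\theta)^{-K}\le\lambda(\tau+\theta)/\lambda(\tau)\le(1+\theta)^K$. Hence
$\ell_kW_k\ge1/B_k$, and by Taylor's formula
\begin{equation}\label{W}
\ell_kW_k=\sum_{j=0}^r\frac{\lambda^{(j)}(\tau)}{j!\,\lambda(\tau)}\pi_j(a_k)
+O(B_k\tau^{-r-1}).
\end{equation}
In particular, both $\ell_kW_k$ and its reciprocal are $1+O(B_k/\tau)$. Consider
\[
U=\sum_k\frac{E_{k-1}f_k^2}{\ell_k},\qquad F=\sum_kW_k\iota_k+\tfrac12\beta^2U.
\]
The function $U$ has size $1$ and $\mu(U)=\sigma^2$. It is included in $F$ in order to
cancel a term depending on $\nu$ below. By \eqref{W}, the definition of $r$, and
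$2r\ge r+1$, the difference $F-\beta G_r$ is a constant plus a function of size
$\tau^{-r-1}$. So \eqref{size} gives
\[
Z_k:=\frac{\Delta_kF}{W_k}=\beta f_k+O(B_k\tau^{-r-1}),\qquad |Z_k|\le B_k\tau^{-r}.
\]

For probability vectors $(p_j)$, $(p'_j)$ with all $p_j>0$, and reals $x_j$, Jensen's
inequality gives $\sum_jp_j'\bigl(x_j-\log(p'_j/p_j)\bigr)\le\log\sum_jp_je^{x_j}$.
Apply this to the transition probabilities of $\mu$ and $\nu$ at each prefix of length
$k-1$, and integrate. The result is
\[
\nu(Z_k)-D_k(\nu)\le\nu\bigl(\log E_{k-1}e^{Z_k}\bigr).
\]
A bounded variable $Z$ with mean zero satisfies
$\log Ee^Z\le\frac12EZ^2+\sup|Z|^3$. (Expand the exponential if $\sup|Z|\le1$;
otherwise the bound is trivial.) Multiplying by $W_k$, we obtain
\[
\nu(\Delta_kF)-W_kD_k(\nu)\le\frac{\beta^2}{2\ell_k}\nu(E_{k-1}f_k^2)
+\frac{B_k}{\ell_k}\tau^{-2r-1}.
\]
Now sum over $k$:
\[
\nu(F)-\mu(F)-\sum_kW_kD_k(\nu)\le\tfrac12\beta^2\nu(U)+C\tau^{-2r-1}.
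\]
The left side here is the left side of \eqref{local} plus
$\frac12\beta^2(\nu(U)-\sigma^2)$. This proves \eqref{local}.

Next we add up over the copies. By \eqref{hyp}, \eqref{tail} and $G_0\equiv h$,
\begin{equation}\label{base}
\sum_{(i,k):\,i\ell_k\le e^t}\mu(\iota_k)=\delta he^t+O(t^C),\qquad t\ge1.
\end{equation}
Let $\nu_i$ be the marginals of $P$. Subtract \eqref{base} from \eqref{subadd}. The
indices $i\le2$ contribute $O(t^C)$, so
\[
e^{-t}H(P,e^t)-\delta h\le e^{-t}\sum_{i\ge3}\ \sum_{k:\,i\ell_k\le e^t}
\bigl(\nu_i(\iota_k)-\mu(\iota_k)-D_k(\nu_i)\bigr)+O(t^{-2r-1}).
\]
Integrate against $\lambda$. Fubini's theorem applies, because the absolute values of
the terms in the double sum add up to $O(e^t)$. The term $(i,k)$ receives the weight
$i^{-1}\lambda(\log i)W_k(\log i)$. By \eqref{local}, the double sum contributes at most
\[
\sum_{i\ge3}\frac{\Psi(\log i)}i,\qquad\text{where}\quad
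\Psi(\tau)=\lambda(\tau)\bigl(\tfrac12\sigma^2\beta(\tau)^2+C\tau^{-2r-1}\bigr).
\]
Finally, $|\Psi|+|\Psi'|=O(\lambda)$. Summation by parts shows that the last sum equals
\[
\delta\int_1^\infty\Psi\,d\tau+O\Bigl(\lambda(1)+\int_1^\infty\lambda e^{-\tau}d\tau\Bigr).
\]
Since $\lambda(1)\le2^K\int_1^2\lambda$, the error is
$O(\int_1^\infty\lambda\tau^{-2r-1}d\tau)$.
\end{proof}

\section{Proof of the main theorems \ref{main} and \ref{nogauge}}

We begin with the standard link between entropy and Hausdorff measure. A cylinder of
level $n$ has diameter at most $b^{-n}$, and a set of diameter $b^{-n}$ lies in such a
cylinder. So $\Hk^\phi$ can be computed from covers by cylinders, a cylinder of level
$n$ having cost $\phi(b^{-n})$.

\begin{lemma}\label{entropy}
Let $\phi$ be a gauge and $L(n)=-\log\phi(b^{-n})$.

{\rm(i)} If $\Hk^\phi(X)>0$, there are a probability measure $P$ and a constant $C$ with
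\begin{equation}\label{frost}
P(Q)\le C\phi(b^{-n})\quad\text{for all $n$ and all cylinders $Q$ of level }n.
\end{equation}
Any such $P$ satisfies $P\le C\Hk^\phi$ and $H(P,n)\ge L(n)-\log C$.

{\rm(ii)} If a product measure $P$ satisfies $H(P,n)\ge L(n)+2n^{4/5}$ for all large
$n$, then $\Hk^\phi$ is not $\sigma$-finite on $X$.
\end{lemma}

\begin{proof}
The existence of $P$ in (i) is Frostman's lemma on a tree, a consequence of the
max-flow min-cut theorem; see \cite[Section 3.1]{BP}. The other two claims are
immediate from \eqref{frost}.

For (ii), let $Q_n(x)$ be the cylinder of level $n$ containing $x$. Then
$-\log P(Q_n(x))$ has mean $H(P,n)$ and is a sum of at most $n$ independent variables
$Y_i\ge0$. Each $Y_i$ is the information function of a partition with at most
$M=m^{\kappa(\log n)}$ atoms, so $P(Y_i>\log M+y)\le e^{-y}$. The fourth central moment
of the sum is therefore $O(n^2(\log n)^{4J})$. By Markov's inequality and the
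Borel--Cantelli lemma, the deviation from the mean is almost surely at most $n^{4/5}$
for large $n$. Hence $P(Q_n(x))/\phi(b^{-n})\to0$ almost surely.

Given $\eta>0$, let $X_N$ be the set where this ratio is at most $\eta$ for all
$n\ge N$. Then $P(E\cap X_N)\le\eta\Hk^\phi(E)$ for Borel $E$. Letting $N\to\infty$
and then $\eta\to0$, we see that every Borel set of finite $\Hk^\phi$ measure is
$P$-null. As $\Hk^\phi$ is Borel regular, (ii) follows.
\end{proof}

Let $g$ be as in either part of Theorem~\ref{main}, and suppose that
$\Hk^{\phi_g}(X)>0$. For large $n$ we have $L(n)=n(\delta h+g(\log n))$, and this
expression has bounded derivative in $n$. Since $H(P,z)$ increases with $z$, the
measure from Lemma~\ref{entropy}(i) satisfies
$e^{-t}H(P,e^t)-\delta h\ge g(t)-O(e^{-t})$ for $t\ge1$. Proposition~\ref{upper} now
shows that for each $K$ there is $C_K'>0$ with
\begin{equation}\label{hardy}
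\int_1^\infty\Bigl(g\lambda-\frac{\delta\sigma^2}{2(r!)^2}
\frac{(\lambda^{(r)})^2}\lambda\Bigr)dt
\le C_K'\int_1^\infty\frac{\lambda\,dt}{t^{2r+1}}\quad\text{for all $K$-weights }\lambda.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(i)}]
Put $N=\binom{2r-1}r$, and take $\eps(t)=Nt^{-r}+t^{-r-1/2}$ for large $t$. Then
\[
\frac{(-1)^r}{r!}\eps^{(r)}(t)-\frac{\eps(t)^2}2=\frac{N^2}{2t^{2r}}
+\Bigl[\binom{2r-\frac12}r-N\Bigr]t^{-2r-1/2}+O(t^{-2r-1}),
\]
and the square bracket is positive. For $c\le c_*$, Proposition~\ref{lower} gives a
product measure with $H(P,n)\ge L(n)+c'n(\log n)^{-2r-1/2}$ for some $c'>0$ and all
large $n$. So Lemma~\ref{entropy}(ii) applies.

Conversely, suppose that $\Hk^{\phi_g}(X)>0$. Fix a smooth positive function $\chi$
which equals $1$ on $[0,1]$ and $x^{-2r-1}$ on $[2,\infty)$. For $T\ge1$, the functions
$\lambda(t)=t^{2r-1}\chi(t/T)$ are $K$-weights with $K$ independent of $T$. On $[1,T]$,
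the integrand on the left of \eqref{hardy} is $(c-c_*)/t$. Its integral over
$[T,\infty)$ is $O(\int_1^\infty\chi(x)\,dx/x)=O(1)$, and the right side of
\eqref{hardy} is also $O(1)$. Thus $(c-c_*)\log T$ is bounded above, and $c\le c_*$.
\end{proof}

For part (ii) we must check that errors of order $t^{-3}$ do not affect oscillation.
Let $r=1$, so that $\delta\sigma^2=2c_*$. Write $\xi=\log t$, use a dot for $d/d\xi$,
and put
\[
R(\xi)=\frac{t^2g(t)}{4c_*},\qquad\Rk\zeta=\dot\zeta-\zeta+\zeta^2+R.
\]
As $g$ is regular, $\dot R$ is bounded and $2\gamma\le R\le R_0$ for some $R_0$ and
some $\gamma\in(0,\frac12)$. The Riccati substitution $\zeta=ty'/y$, for $y>0$, gives
\begin{equation}\label{ricc}
y''+\frac g{4c_*}y=\frac y{t^2}\,\Rk\zeta .
\end{equation}

\begin{lemma}\label{stab}
Suppose that $\Rk\zeta=Me^{-\xi}$ on a half-line $[\xi_0,\infty)$, where $M\ge0$. Put
$\tilde\zeta=\zeta+e^{-(1-\gamma)\xi}$. Then for large $\xi$,
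\[
0<\zeta\le1-\gamma\qquad\text{and}\qquad\Rk\tilde\zeta\le-\tfrac12\gamma e^{-(1-\gamma)\xi}.
\]
Moreover, \eqref{ode} is not oscillatory.
\end{lemma}

\begin{proof}
For large $\xi$ we have $\dot\zeta\le\zeta(1-\zeta)-\frac32\gamma$. If $\zeta\le0$ at
such a point, then $\dot\zeta\le-\zeta^2-\gamma$ from there on, and $\zeta$ blows up
in finite time. If $\zeta\ge1-\gamma$, then $\dot\zeta\le-\gamma/2$. This proves the
first claim. The second follows from
\[
\Rk\tilde\zeta=Me^{-\xi}+(2\zeta-2+\gamma)e^{-(1-\gamma)\xi}+e^{-2(1-\gamma)\xi},
\]
since $2\zeta-2+\gamma\le-\gamma$. By \eqref{ricc}, $\tilde\zeta$ corresponds to a
positive function $y$ with $y''+gy/(4c_*)\le0$ for large $t$. Sturm's comparison
theorem gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(ii)}]
If \eqref{ode} is not oscillatory, it has an eventually positive solution. So
Lemma~\ref{stab} applies with $M=0$. Since $\zeta$, $R$ and $\dot R$ are bounded, the
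equation $\Rk\zeta=0$ shows that $\dot\zeta$ and $\ddot\zeta$ are bounded. We may thus
use Proposition~\ref{lower} with $\eps(t)=2\tilde\zeta(\log t)/t$ for large $t$. Here
\[
\delta\sigma^2\Bigl(-\eps'-\frac{\eps^2}2\Bigr)=\frac{4c_*}{t^2}(R-\Rk\tilde\zeta)
\ge g(t)+2c_*\gamma\,t^{-3+\gamma}.
\]
The last term dominates the error $O(t^{-3})$. By Lemma~\ref{entropy}(ii),
$\Hk^{\phi_g}$ is not $\sigma$-finite on $X$.

Now suppose that \eqref{ode} is oscillatory and yet $\Hk^{\phi_g}(X)>0$. Put
$K=34+2R_0$ and $M=C_K'/(4c_*)$. Choose $T>\max(M,1)$ with $\int_1^Tt(2t-M)\,dt>0$.
We build a continuous function $\zeta$ on $[0,\infty)$ in three pieces. It equals $2$
on $[0,\log T]$. It then solves $\Rk\zeta=Me^{-\xi}$ until it reaches $-2$. After that
it equals $-2$.

On the middle piece, $\dot\zeta<0$ whenever $\zeta=2$, so $\zeta\le2$. The value $-2$
is indeed reached: otherwise the solution would exist on a half-line, contrary to
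Lemma~\ref{stab}. Thus $|\zeta|\le2$ and $|\dot\zeta|\le7+R_0$.

Define $y$ by $y(1)=1$ and $ty'/y=\zeta$, and let $\lambda=y^2$. Then $y=t^2$ on
$[1,T]$, and $y$ is a multiple of $t^{-2}$ for large $t$. Also
$t\lambda'/\lambda=2\zeta$ and $t^2\lambda''/\lambda=2\dot\zeta-2\zeta+4\zeta^2$, so
$\lambda$ is a $K$-weight. By \eqref{hardy}, integration by parts and \eqref{ricc},
\[
M\int_1^\infty\frac{y^2}{t^3}dt\ge\int_1^\infty\Bigl(\frac{gy^2}{4c_*}-(y')^2\Bigr)dt
=2+\int_1^\infty\frac{y^2}{t^2}\,\Rk\zeta\,dt .
\]
Hence $\int_1^\infty y^2t^{-3}(t\,\Rk\zeta-M)\,dt<0$. But the integrand is at least
$t(2t-M)$ on the first piece, zero on the second, and positive on the third. This
contradicts the choice of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nogauge}]
Suppose that $\Hk^\phi$ is positive and $\sigma$-finite on $X$. Let $P$ satisfy
\eqref{frost}, and let $\nu_i$ be its marginals.

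\smallskip\noindent\emph{Step 1. Every weak$^*$ limit point of $(\nu_i)$ is balanced.}
We play uncountably many copies of $P$ against $\sigma$-finiteness, in the spirit of
Davies \cite{Da}. If the claim fails, there are $u,v\in\Pref_k$ with $\Om_u=\Om_v$, a
number $\eta>0$ and indices $i_1<i_2<\cdots$ with $\nu_{i_j}[u]-\nu_{i_j}[v]\ge\eta$.
We may assume that $i_{j+1}>\ell_ki_j$.

Let $T$ be the involution of $\Om$ which exchanges the prefixes $u$ and $v$ and fixes
all other sequences. For $E\subset\N$, let $T_E:X\to X$ apply $T$ in the coordinates
$i_j$, $j\in E$, and let $P_E$ be the image of $P$ under $T_E$.

The map $T$ sends a cylinder of length $0$, or of length at least $k$, to a cylinder of
the same length. A cylinder of level $n$ has a length strictly between $0$ and $k$ in
the coordinate $i_j$ only if $i_j\le n<\ell_ki_j$, which happens for at most one $j$.
Its image under $T_E$ is therefore covered by $m^k$ cylinders of level $n$. So each
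$P_E$ satisfies \eqref{frost}, with constant $m^kC$, and has a density in
$L^1(X,\Hk^\phi)$. This space is separable, because the measure is a $\sigma$-finite
Borel measure on a compact metric space.

On the other hand, if $j$ belongs to exactly one of $E,E'$, then the probabilities of
$\{\om^{(i_j)}\in[u]\}$ under $P_E$ and $P_{E'}$ differ by at least $\eta$. We have
found uncountably many densities at mutual distance at least $\eta$, a contradiction.

\smallskip\noindent\emph{Step 2. Gaining entropy at all scales.}
Let $\rho_k=\ell_k^{-1}-\ell_{k+1}^{-1}$, so that $\sum_k\rho_k=1$. Below we find a
continuous self-map $\Phi$ of the probability measures on $\Om$ such that
\begin{equation}\label{gain}
\sum_k\rho_k\alpha_k>0,\qquad\text{where}\quad
\alpha_k=\inf_{\nu\text{ balanced}}\bigl(H_k(\Phi\nu)-H_k(\nu)\bigr).
\end{equation}
Granting this, let $P'=\prod_i\Phi\nu_i$. By Step 1 and compactness,
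$\liminf_i\bigl(H_k(\Phi\nu_i)-H_k(\nu_i)\bigr)\ge\alpha_k$ for each $k$. The indices
$i$ with $\kappa(\log(n/i))=k$ are those in $(n/\ell_{k+1},n/\ell_k]$. Their number is
$\delta\rho_kn+O(1)$, and is at most $n/\ell_k$. Since $H_k\le k\log m$ and
$\sum_kk/\ell_k<\infty$, Fatou's lemma and \eqref{subadd} give
\[
\liminf_{n\to\infty}\frac{H(P',n)-H(P,n)}n\ge\delta\sum_k\rho_k\alpha_k>0.
\]
As $H(P,n)\ge L(n)-\log C$, Lemma~\ref{entropy}(ii) applies to $P'$. This contradicts
$\sigma$-finiteness.

\smallskip\noindent\emph{Step 3. The map $\Phi$ in case {\rm(a)}.}
Take $\Phi\equiv\mu$. For any $\nu$, summation by parts gives
$\sum_k\rho_kH_k(\nu)=h-\sum_kD_k(\nu)/\ell_k$. This equals $h$ for $\nu=\mu$ and is
smaller for the unique balanced measure. So \eqref{gain} holds.

\smallskip\noindent\emph{Step 4. The map $\Phi$ in case {\rm(b)}.}
Here $\Om$ consists of the sequences indexed by $S$ which obey the constraints in
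\eqref{prodset}. Replacing symbols by zeros preserves $\Om$, and the elements of $S$
involved in one constraint have ratios at most $n_d$. Consequently,
\begin{equation}\label{safe}
|u|=j,\ \ uw\in\Pref_N,\ \ \ell_{N+1}>n_d\ell_j\quad\Longrightarrow\quad
0^jw\in\Pref_N,\ \ \Om_{uw}=\Om_{0^jw}.
\end{equation}
Let $\nu$ be balanced. Summing over $w$, we get $\nu[u]\le\nu[0^j]$ for all
$u\in\Pref_j$. In particular $\nu[0^j]\ge m^{-j}$.

Define $k$ by $\ell_{k+1}=n_d$, and fix $N>k$ with $\ell_{N+1}>n_d^2$. Let
$v\in\Pref_k$ have ones at the places corresponding to $n_1,\dots,n_{d-1}$ and zeros
elsewhere. The word $v$ can only be followed by $0$, so
$\nu[v]=\nu[v0]\le\nu[0^{k+1}]$. Using \eqref{safe} again,
\begin{equation}\label{gap}
\nu[0^k]-\nu[v]\ge\nu[0^k1]\ge\nu[0^k10^{N-k-1}]=\nu[0^N]\ge m^{-N}.
\end{equation}
The words $\bar v=v0^{N-k}$ and $0^N$ have the same follower set; let $T$ exchange
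them. For small $\eta>0$ and any probability measure $\nu$, define
\[
\Phi\nu=\nu+\eta(T\nu'-\nu'),\qquad\nu'=\nu|_{[0^N]}.
\]
For balanced $\nu$ we have $\Phi\nu=(1+\eta f)\nu$, where
$f=\mathbf 1_{[\bar v]}-\mathbf 1_{[0^N]}$. The inequality
$(1+x)\log(1+x)\le x+x^2$ then gives
\[
H_j(\Phi\nu)-H_j(\nu)\ge-\eta\int f(\om)\log\nu[\om_1^j]\,d\nu(\om)-\eta^2 .
\]
For $j\ge N$ the integral vanishes, since $\nu$ is balanced. For $j<N$ the first term
on the right is $\eta\,\nu[0^N]\log\bigl(\nu[0^j]/\nu[\bar v_1^j]\bigr)\ge0$. For $j=k$
it is at least $\eta m^{-2N}$, by \eqref{gap}. Thus
$\sum_j\rho_j\alpha_j\ge\eta\rho_km^{-2N}-\eta^2$, which is positive for small $\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{V}]
We use monotone iteration, as in \cite{KPS,PSSS}. Replace $V(u)$ by
$\ell_k^{-1}\log\sum_je^{\ell_kV(uj)}$ for every $u\in\Pref_{k-1}$ and every $k$. This
operation is monotone and preserves the stated bounds. Starting from $V=0$, the
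iterates increase to a solution. Each iterate, and hence the limit, satisfies
$V(u)\le V(v)$ when $|u|=|v|$ and $\Om_u\subset\Om_v$. For two solutions, the maximal
difference on $\Pref_{k-1}$ is at most the maximal difference on $\Pref_k$. The latter
tends to zero, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{order}]
For a spherically symmetric tree, the iteration above produces a function of $|u|$
alone. Then all $\iota_k$, and so all $G_j$, are constant. Conversely, suppose that all
$G_j$ are constant, and let $\om,\om'\in\Om$. By \eqref{hyp} and $\iota_k\le B_k$, the
Dirichlet series $\sum_k(\iota_k(\om)-\iota_k(\om'))\ell_k^{z-1}$ converges absolutely
for $\operatorname{Re}z<1$. All its Taylor coefficients at $0$ vanish, so it is
identically zero. Letting $z\to-\infty$, we see that it has no first nonzero term.
Thus each $\iota_k$ is constant, and every prefix of length $k-1$ has exactly
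$e^{\iota_k}$ children.
\end{proof}

\section{Concluding remarks}

1. If the tree is spherically symmetric and $\Om$ is not a single point, then $\mu^I$
gives the same mass to all cylinders of level $n$. Taking this mass as $\phi(b^{-n})$,
we get $\Hk^\phi(X)=1$. By \eqref{base},
$\phi(b^{-n})=b^{-sn}\exp O((\log n)^C)$. This is the case left out of
Theorem~\ref{main}.

\medskip
2. Lack of spherical symmetry is not enough for Theorem~\ref{nogauge}, and
``primitive'' cannot be weakened to ``irreducible'' in Theorem~\ref{sft}(ii). Let $A$
have rows $(0,1,1)$, $(1,0,0)$, $(1,0,0)$. Its row sums differ, but those of $A^2$ are
equal. Hence all cylinders of level $q^{2j}$ in $X_A$ contain the same number of
cylinders of level $q^{2j+2}$. So some measure gives equal mass $1/N_j$ to the $N_j$
cylinders of level $q^{2j}$, for every $j$. A gauge with $\phi(3^{-n})=1/N_j$ for
$q^{2j}\le n<q^{2j+2}$ then has $\Hk^\phi(X_A)=1$.

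\medskip
3. For $r\ge2$ we have found the critical constant, but no analogue of the oscillation
criterion. Inequality \eqref{hardy} is a natural candidate, and we do not know whether
it is sufficient for positive measure. We also do not know whether a shift-invariant
$\Om$ can have order greater than $1$ when $\ell_k=q^{k-1}$.

\end{document}
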